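\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Law}{{\mathcal L}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Necessary and sufficient conditions for the block bootstrap of absolutely regular sequences in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gin\'e and Zinn characterized the validity of the bootstrap for independent data in infinite dimensions. We prove a counterpart for the nonoverlapping block bootstrap of absolutely regular sequences, in every separable Banach space and for every countable class of functions. Fix a marginal law and a summable mixing rate. The bootstrap converges in probability for all stationary sequences with these characteristics if and only if the central limit theorem holds for all of them, and this happens if and only if it holds for an explicit family of independent sequences. The bootstrap converges almost surely if and only if, in addition, the norm of the observations satisfies the Doukhan--Massart--Rio condition. No entropy or geometric assumption is made. The main tool is a comparison of mixing sums with compound Poisson sums.
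\end{abstract}

\noindent{\itshape keywords:} absolute regularity, Banach space, block bootstrap, empirical process, maximal coupling

\section{Introduction and Main Results}

\subsection{Introduction}

Confidence bands for a mean curve, tests of Kolmogorov--Smirnov type and many other procedures for time series rest on a sample mean in a function space. Its Gaussian limit depends on an unknown long-run covariance, so critical values are commonly obtained by resampling blocks. The relevant norm, above all the supremum norm, often does not come from an inner product.

For independent observations, Gin\'e and Zinn \cite{gz} settled when the bootstrap works. It converges in probability exactly when the central limit theorem holds. It converges almost surely exactly when, in addition, the norm is square integrable. The aim of this paper is to find the corresponding conditions for absolutely regular sequences.

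In Hilbert spaces, sufficient conditions under dependence were given by Politis and Romano \cite{pr} and by Dehling, Sharipov and Wendler \cite{dsw}, who proved strong consistency of the nonoverlapping block bootstrap. For empirical processes, B\"uhlmann \cite{bu} and Radulovi\'c \cite{ra1} combine entropy conditions with restrictions on the mixing rate and the block length. Dette, Kokot and Aue \cite{dka} treat continuous functions under exponential $\varphi$-mixing. Heinrichs and Rodr\'iguez \cite{hr} recently proved weak consistency of a multiplier bootstrap in Banach spaces with a basis, under physical dependence and a bracketing condition. Blocks that are very long relative to the mixing rate can be coupled with independent blocks, which gives access to the independent theory; compare Radulovi\'c \cite{ra2}. This says nothing about shorter blocks, and it does not decide when the central limit theorem holds.

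Sufficient conditions for the central limit theorem go back to Kuelbs and Philipp \cite{kp} and Dehling \cite{de}. Arcones and Yu \cite{ay} treated Vapnik--\v{C}ervonenkis classes. Sharp mixing conditions were reached by Doukhan, Massart and Rio \cite{dmr2} under bracketing entropy and by Rio \cite{rio2} under uniform entropy. Cuny \cite{cu} and Bigot \cite{bi} use the geometry of the space instead. We know of no earlier necessary and sufficient condition, in terms of the marginal law and the mixing rate, for the central limit theorem or the block bootstrap in a general Banach space.

Subsection \ref{sub2} introduces such a condition. Subsection \ref{sub3} contains our main results, the two bootstrap theorems, and Subsection \ref{sub4} gives applications. Section \ref{sec2} develops the comparison inequality on which everything rests (Lemma \ref{compare}) and constructs extremal sequences. The theorems are proved in Section \ref{sec3}.

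\subsection{\label{sub2}Central Limit Theorem for Banach Space-Valued Mixing Random Variables}

Let $\mu$ be a probability measure on a Polish space $\X$. Let $\F$ be a countable class of measurable functions with $\mu(f)=0$, whose envelope $F=\sup_{f\in\F}|f|$ is finite and integrable. Integrability is necessary for the central limit theorem even under independence. Write $\|\cdot\|$ for the norm of $\ell^\infty(\F)$, and put
\[
\phi(x)=(f(x))_{f\in\F},\qquad S_n=\sum_{t=1}^n\phi(X_t),\qquad G_n=S_n/\sqrt n .
\]
The central limit theorem means that $G_n$ converges in law in $\ell^\infty(\F)$ to a tight centered Gaussian element $G$, in the sense of \cite{vw}. Centered variables in a separable Banach space are covered by taking for $\F$ a countable norming subset of the dual unit ball.

The coefficient $\beta(U,V)$ of two random elements is the total variation distance, normalized to be at most $1$, between their joint law and the product of their laws. Throughout, we fix numbers
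\[
1=\beta_0\ge\beta_1\ge\beta_2\ge\dots\ge0,\qquad \Lambda:=\sum_{m\ge0}\beta_m<\infty .
\]
A finite or infinite sequence $(X_t)$ is a \emph{$(\mu,\beta)$-sequence} if each $X_t$ has law $\mu$ and $\beta((X_s)_{s\le t},(X_s)_{s\ge t+m})\le\beta_m$ for all $t$ and $m\ge1$. Subsequences and concatenations of independent $(\mu,\beta)$-sequences are again of this kind.

With $Q_g(u)=\inf\{x\ge0:\mu(|g|>x)\le u\}$ and $\beta^{-1}(u)=\#\{m\ge0:\beta_m>u\}$, the norm of Doukhan, Massart and Rio is given by
\[
\|g\|_\beta^2=\int_0^1\beta^{-1}(u)Q_g^2(u)\,du=\sum_{m\ge0}\int_0^{\beta_m}Q_g^2(u)\,du .
\]

We call a pair $(Y,R)$ a \emph{multiplier} if $Y$ has law $\mu$, the variable $R$ takes values in $\{0,\pm1,\pm2,\pm4,\dots\}$, and
\[
P(R=2^j\mid Y)=P(R=-2^j\mid Y)=2^{-j-2}b_j(Y),\qquad j\ge0,
\]
for functions $0\le b_j\le1$ with $\mu(b_j)\le\beta_{2^j}$ for all $j\ge1$. The event $|R|=2^j$ imitates a run of $2^j$ equal observations, and the mixing rate limits the frequency of such runs. Our condition involves independent variables only:
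\begin{quote}
(M)\quad For every multiplier $(Y,R)$, independent copies of $R\phi(Y)$ satisfy the central limit theorem.
\end{quote}
The quantity $ER^2g(Y)^2=\sum_j2^{j-1}\mu(b_jg^2)$ is largest when each $b_j$ is concentrated on the largest values of $|g|$. Grouping the indices $m$ dyadically therefore gives
\begin{equation}\label{norm}
\tfrac14\|g\|_\beta^2\le\max_{(Y,R)}ER^2g(Y)^2\le\|g\|_\beta^2 .
\end{equation}

\begin{theorem}\label{theo1}
Every stationary $(\mu,\beta)$-sequence satisfies the central limit theorem if and only if {\rm(M)} holds. In this case $EG(f)G(g)=\sum_{t\in\Z}\Cov(f(X_0),g(X_t))$.
\end{theorem}

\subsection{\label{sub3}Block Bootstrap for Banach Space-Valued Random Variables}

We use the nonoverlapping blocks of Carlstein \cite{ca}. A \emph{block length} is a sequence of integers $p=p_n\to\infty$ with $p_n/n\to0$. Put $k=\lfloor n/p\rfloor$ and $V_i=S_{ip}-S_{(i-1)p}$. Draw $V_1^\star,\dots,V_k^\star$ with replacement from $V_1,\dots,V_k$, and let
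\[
G_n^\star=\frac1{\sqrt{kp}}\sum_{i=1}^k(V_i^\star-\bar V),\qquad \bar V=\frac1k\sum_{i=1}^kV_i .
\]
Probability and expectation given the data are denoted by $P^\star$ and $E^\star$. We say that \emph{the bootstrap converges} in probability, or almost surely, if for some tight centered Gaussian element $G$
\[
d_n:=\sup_\Psi|E^\star\Psi(G_n^\star)-E\Psi(G)|\to0
\]
in outer probability, or almost surely. The supremum is over all $1$-Lipschitz functions $\Psi:\ell^\infty(\F)\to[-1,1]$.

\begin{theorem}\label{theo2}
The following statements are equivalent.
\begin{enumerate}
\item Condition {\rm(M)} holds.
\item The bootstrap converges in probability for every stationary $(\mu,\beta)$-sequence and every block length.
\end{enumerate}
In this case the bootstrap limit is the limit of $G_n$.
\end{theorem}

So whenever the marginal law and the mixing rate guarantee the central limit theorem, they also guarantee that the bootstrap is consistent, however slowly the blocks grow.

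For the almost sure theorem we use block lengths as in \cite{dsw}. Call a block length \emph{regular} if $p_n=O(n^{1-c})$ for some $c>0$ and $p_n$ is constant on each range $2^{l-1}<n\le2^l$.

\begin{theorem}\label{theo3}
The following statements are equivalent.
\begin{enumerate}
\item Condition {\rm(M)} holds and $\|F\|_\beta<\infty$.
\item The bootstrap converges almost surely for every stationary $(\mu,\beta)$-sequence and every regular block length.
\end{enumerate}
\end{theorem}

If $\beta_1=0$, then (M) is the central limit theorem for $\phi(Y)$ and $\|F\|_\beta^2=\mu(F^2)$. These are the two conditions of Gin\'e and Zinn. In general, $\|F\|_\beta<\infty$ holds in each of the following cases: $F$ is bounded; $\mu(F^{2+\delta})<\infty$ and $\sum m^{2/\delta}\beta_m<\infty$; $\mu(F^2\log^+F)<\infty$ and $\beta_m$ decays exponentially (see \cite{dmr1}). For absolutely regular data in a Hilbert space, this removes the condition $\sum m\beta_m<\infty$ of \cite{dsw} and the gap between the assumptions made there for the central limit theorem and for the bootstrap. We do not treat the near epoch dependent functionals that \cite{dsw} also allows.

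The necessity statements concern the whole class of $(\mu,\beta)$-sequences. For a single dependent sequence, a block bootstrap can converge although the central limit theorem fails, see Peligrad \cite{pe}.

\subsection{\label{sub4}Application to Empirical Processes and von Mises Statistics}

By Theorem \ref{theo3}, central limit theorems for independent variables turn into strong consistency theorems for the block bootstrap.

\begin{corollary}\label{cor}
Let $\F=\{f-\mu(f):f\in\F_0\}$, where $\F_0$ is countable and has an envelope $F_0$ with $\|F_0\|_\beta<\infty$. Assume one of the following.
\begin{enumerate}
\item $\X$ is a separable Banach space of type $2$, $\F_0$ is a norming subset of the dual unit ball, and $F_0$ is the norm.
\item The covering numbers satisfy $\int_0^1\sup_\lambda\sqrt{\log N(\epsilon\|F_0\|_{L^2(\lambda)},\F_0,L^2(\lambda))}\,d\epsilon<\infty$, where $\lambda$ ranges over the finitely supported laws with $\lambda(F_0^2)>0$.
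\item The bracketing numbers satisfy $\int_0^1\sqrt{\log N_{[\,]}(\epsilon,\F_0,\|\cdot\|_\beta)}\,d\epsilon<\infty$.
\end{enumerate}
Then, for every stationary $(\mu,\beta)$-sequence, the bootstrap converges to the limit of $G_n$. It does so in probability for every block length and almost surely for every regular block length.
\end{corollary}

\begin{proof}
For every multiplier, \eqref{norm} shows that $(Rf(Y))_{f\in\F_0}$ satisfies the hypotheses of the corresponding theorem for independent variables. These are \cite[Theorem 10.5]{lt} and \cite[Theorems 2.5.2 and 2.5.6]{vw}. In case 2, the factor $R^2$ is absorbed into $\lambda$. In case 3, a bracket $[g,g']$ gives the bracket $[R^+g-R^-g',R^+g'-R^-g]$, whose $L^2$-size is at most $\|g'-g\|_\beta$. Centering only adds the one-dimensional term $-R(\mu(f))_f$. So (M) holds. Also $F\le F_0+\mu(F_0)$.
\end{proof}

Case 2 includes every countable Vapnik--\v{C}ervonenkis class of sets under the sole assumption $\sum\beta_m<\infty$.

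For von Mises statistics, let $\phi$ take its values in a separable Banach space, and let $A$ be a bounded $d$-linear form on that space. The kernel $h(x_1,\dots,x_d)=A(\phi(x_1),\dots,\phi(x_d))$ is degenerate. If $\mu_n$ and $\mu_n^\star$ are the empirical measures of the data and of the resampled blocks, then
\[
n^{d/2}\!\int h\,d\mu_n^{\otimes d}=A(G_n,\dots,G_n),\qquad
(kp)^{d/2}\!\int h\,d(\mu_n^\star-\mu_{kp})^{\otimes d}=A(G_n^\star,\dots,G_n^\star).
\]
Under the conditions of Theorem \ref{theo3}, both converge in law to $A(G,\dots,G)$, the second conditionally and almost surely. The kernels of \cite{dsw} correspond to an inner product. Here the order is arbitrary, and $h$ need not be continuous or positive definite.

\section{\label{sec2}Preliminary Results}

The letter $C$ denotes constants that may change from line to line. We write $\Law(Z)$ for the law of $Z$ and $\Law(Z;A)=P(\{Z\in\cdot\}\cap A)$. For a finite measure $\nu$, let $\Pi(\nu)=\sum_i\varepsilon_iz_i$, where the $z_i$ are the points of a Poisson process with intensity $\nu$ and the $\varepsilon_i$ are independent random signs. Put
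\[
[\nu]_r=(E\|\Pi(\nu)\|^r)^{1/r},\qquad r\ge1.
\]
Mass at the origin is irrelevant, so inequalities between intensities are understood away from the origin.

For a map $\pi:\F\to\F$ with finite range, let $\|z\|_\pi=\sup_f|z(f)-z(\pi f)|$. This is the supremum norm for the class $\{f-\pi f:f\in\F\}$. Hence statements proved for an arbitrary class also apply to $\|\cdot\|_\pi$.

\begin{lemma}\label{poisson}
The functional $[\nu]_r$ is nondecreasing and countably subadditive in $\nu$. For finite families of integrable random vectors, the following hold.
\begin{enumerate}
\item If the $Z_v$ are independent and centered, then $(E\|\sum Z_v\|^r)^{1/r}\le4[\sum\Law(Z_v)]_r$.
\item $[\sum\Law(Z_v+Z_v')]_r\le[\sum\Law(Z_v)]_r+[\sum\Law(Z_v')]_r$.
\item If $Z_v=\sum_aZ_{va}$ has at most $\tau_v$ nonzero terms, with $\tau_v\ge1$ nonrandom, then
$[\sum_v\Law(Z_v)]_r\le[\sum_{v,a}\tau_v^{-1}\Law(\tau_vZ_{va})]_r$.
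\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by superposition from the inequalities of Jensen and Minkowski. We can realize $\Pi(\sum\Law(Z_v))$ with a Poisson(1) number of signed copies of each $Z_v$. This gives part 2. Part 1 follows from symmetrization and Jensen's inequality, keeping only the first copy, which is present with probability $1-e^{-1}>1/2$. For part 3, select at most one nonzero term, each with probability $1/\tau_v$, and multiply it by $\tau_v$. The result has conditional mean $Z_v$, so Jensen's inequality applies.
\end{proof}

\begin{lemma}\label{tight}
\begin{enumerate}
\item A sequence $(Z_n)$ in $\ell^\infty(\F)$ is asymptotically tight if and only if each $(Z_n(f))_n$ is tight and, for every $\epsilon>0$, some $\pi$ satisfies $\limsup_nP(\|Z_n\|_\pi>\epsilon)<\epsilon$. It converges in law to a tight limit if and only if, in addition, its finite-dimensional distributions converge.
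\item Independent copies of a centered element $Z$ satisfy the central limit theorem if and only if $EZ(f)^2<\infty$ for all $f$ and
\[
\inf_\pi\limsup_{t\to\infty}t^{-1/2}E\|\Pi(t\Law(Z))\|_\pi=0 .
\]
In this case $E\|Z\|<\infty$ and $\sup_{t>0}t^{-1/2}[t\Law(Z)]_1<\infty$.
\end{enumerate}
\end{lemma}

See \cite[Sections 1.5 and 2.3]{vw}. Part 2 is stated there for a fixed number of signed summands. The Poisson version follows from Lemma \ref{poisson} in one direction and by conditioning on the number of points in the other.

\begin{lemma}\label{coupling}
Let $U,\zeta_1,\dots,\zeta_n$ take values in Polish spaces. On a suitable probability space there is a copy $(\zeta'_t)$ of $(\zeta_t)$, independent of $U$, such that for every $m$
\[
P(\zeta_t\ne\zeta_t'\text{ for some }t\ge m)=\beta(U,(\zeta_t)_{t\ge m}).
\]
In particular, blocks of a $(\mu,\beta)$-sequence can be replaced successively by independent blocks with the same laws. A block at distance at least $q$ from its predecessors is changed with probability at most $\beta_q$.
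\end{lemma}

This is the maximal coupling of Goldstein \cite{go} and Berbee \cite[Chapter 4]{be}. Its use for empirical processes goes back to Rio \cite{rio2}. We will use it to build a mixing sequence from independent variables by repeated corrections. The difficulty is that corrections at different scales are dependent, and adding their norms would lose the sharp condition. The next two lemmas replace them by independent ones.

Write $Z\preceq Z'$ if $E\Phi(Z)\le E\Phi(Z')$ for all convex Lipschitz functions $\Phi$. This order is preserved under independent sums, and it implies $E\|Z\|^r\le E\|Z'\|^r$.

\begin{lemma}\label{convex}
Let $Z,Z'$ be centered finite-dimensional random vectors which agree outside an event $A$ with $P(A)\le b\le1$. Put $\nu=\Law(Z;A)+b\Law(Z')$. Then $Z\preceq Z'+10\,\Pi(\nu)$, where $\Pi(\nu)$ is independent of $Z'$.
\end{lemma}

\begin{proof}
Assume $b>0$. All vectors are centered, so after subtracting a supporting affine function we may assume $\Phi\ge0=\Phi(0)$. Then $\Phi(10z)+\Phi(-10z)\ge10\Phi(z)$. The mass $a$ of $\nu$ is at most $2b\le2$, so $(1-e^{-a})/a\ge2/5$. If the Poisson process is not empty, condition on its first signed point and use Jensen's inequality. This gives
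\begin{align*}
E\Phi(Z'+10\,\Pi(\nu))&\ge e^{-a}E\Phi(Z')+5\,\frac{1-e^{-a}}a\int\Phi\,d\nu\\
&\ge(1-2b)E\Phi(Z')+2E\Phi(Z)\ind_A+2bE\Phi(Z')\ge E\Phi(Z).\qedhere
\end{align*}
\end{proof}

Let $H_r(t,n)$ be the supremum of $[t\Law(R\phi(Y))]_r$ over all multipliers with $|R|\le n$, and put
\[
H(t)=H_1(t,\infty),\qquad\Gamma=\sup_{t>0}H(t)/\sqrt t .
\]
The multiplier with $b_0=1$ and all other $b_j=0$ shows that $[t\Law(\phi(Y))]_r\le H_r(2t,1)$.

\begin{lemma}\label{tree}
Let $\F$ be finite. Consider a complete binary tree with leaves at height $0$ and root at height $d$. Each vertex $v$ carries a $\sigma$-field containing those of its children, and the $\sigma$-fields of siblings are independent. A vertex $v$ of height $j$ also carries an event $A_v$ with $P(A_v)\le\beta_{2^j}$ and a centered vector
\[
D_v=\ind_{A_v}\sum_a\pm\phi(\zeta_{va}).
\]
The sum has at most $2^{j+1}$ terms, its signs are fixed, and each $\zeta_{va}$ has law $\mu$. The event $A_v$ and the $\zeta_{va}$ are measurable for the $\sigma$-field of $v$. Then
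\[
\Big(E\Big\|\sum_vD_v\Big\|^r\Big)^{1/r}\le\sum_{i\ge1}\alpha_iH_r(t_i2^d,2^d),
\]
where the positive numbers $\alpha_i,t_i$ depend only on $\Lambda$ and $\sum_i\alpha_i(t_i^{1/2}+t_i^{1/3})<\infty$.
\end{lemma}

\begin{proof}
Let $U_v$ be the sum of $D_w$ over the subtree rooted at $v$, and $U_v'=U_v-D_v$. Thus $U'_v$ is zero at a leaf, and otherwise the sum of the two independent vectors $U_w$ of the children. For $v$ of height $j$, take an event $A_v'$ of probability $\beta_{2^j}$, independent of everything else. Lemma \ref{convex} and induction on the height give
\[
U_{\rm root}\preceq10\,\Pi\Big(\sum_v\Law(U_v\ind_{A_v})+\sum_v\Law(U_v'\ind_{A_v'})\Big).
\]
We bound $[\sum_v\Law(U_v\ind_{A_v})]_r$. For the outer factor $\ind_{A_v}$ we use only $P(A_v)\le\beta_{2^j}$, so the same argument bounds the second sum.

Let $v$ have height $j$, and let $i\le j$. Denote by $U_{vi}$ the sum of $D_w$ over the $2^{j-i}$ vertices $w$ of height $i$ in its subtree. Let $N_{vi}$ be the number of these $w$ for which $A_w$ occurs. These events are independent, and $EN_{vi}\le\Lambda2^{j-2i}$. Put
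\[
s=\min(i,j-i),\qquad\lambda=12\Lambda\,2^{j-i-s/2}\ge6(1+j-i).
\]
By Chernoff's bound,
\begin{equation}\label{chernoff}
P(N_{vi}>\lambda)\le(e\Lambda2^{j-2i}/\lambda)^\lambda\le2^{-\lambda(1+i/2)}\le8^{-j}.
\end{equation}
Split $U_{vi}\ind_{A_v}$ into a regular part, on $\{N_{vi}\le1+\lambda\}$, and an exceptional part, on the complement. By Lemma \ref{poisson}(2), we may treat families of such parts separately.

A regular part has at most $2^{i+1}(1+\lambda)\le\gamma_s2^j$ nonzero terms $\pm\phi(\zeta_{wa})$, where $\gamma_s=48\Lambda2^{-s/2}$. For given $(j,i)$ there are at most $2^{d+1}$ triples $(v,w,a)$. Each measure $\Law(\zeta_{wa};A_v)$ is bounded by $\mu$ and has mass at most $\beta_{2^j}$. So their sum is $2^{d+1}b_j\mu$ with $0\le b_j\le1$ and $\mu(b_j)\le\beta_{2^j}$.

For fixed $s$, the pairs $(j,i)$ form two families, $i=s$ and $i=j-s>s$. Each family contains every $j$ at most once, so its functions $b_j$ define a multiplier with $|R|\le2^d$. Apply Lemma \ref{poisson}(3) with $\tau_v=\gamma_s2^j$. Up to signs, the resulting intensity is at most $2^{d+2}\gamma_s^{-1}\Law(\gamma_s|R|\phi(Y))$. Hence the regular parts of one family contribute at most
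\begin{equation}\label{regular}
\gamma_sH_r(2^{d+2}/\gamma_s,2^d).
\end{equation}

An exceptional part has at most $2^{j+1}$ terms. A term belonging to $w$ vanishes unless more than $\lambda$ of the events $A_{w'}$ with $w'\ne w$ counted in $N_{vi}$ occur. This event is independent of $\zeta_{wa}$, and by \eqref{chernoff} it has probability at most $8^{-j}$. By Lemma \ref{poisson}(3), the exceptional parts for one pair $(j,i)$ contribute at most
\begin{equation}\label{exceptional}
[2^d16^{-j}\Law(2^{j+1}\phi(Y))]_r\le2^{j+1}H_r(2^{d+1}16^{-j},2^d).
\end{equation}
Sum \eqref{regular} over $s$ and \eqref{exceptional} over $i\le j$. The coefficients are as required, since $\sum_s(\gamma_s^{1/2}+\gamma_s^{2/3})$ and $\sum_j(j+1)2^j16^{-j/3}$ are finite.
\end{proof}

We come to the comparison inequality. Stationarity is not assumed, and this allows us to insert bootstrap weights. The law of $\Pi(\delta_1)$ is the symmetrized Poisson law with variance $1$.

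\begin{lemma}\label{compare}
Assume $\Gamma<\infty$. Let $(\xi_t)$ be a $(\mu,\beta)$-sequence of length at most $n$. Let the weights $w_t$ either all equal $1$, or be independent of $(\xi_t)$, each distributed as $\Pi(\delta_1)$, with an arbitrary joint law. Let $a_n$ be the supremum of $E\|\sum w_t\phi(\xi_t)\|$ over all such choices. Then
\begin{gather}
a_n\le C\Gamma\sqrt n,\qquad\limsup_{n\to\infty}\frac{a_n}{\sqrt n}\le C\limsup_{t\to\infty}\frac{H(t)}{\sqrt t},\label{first}\\
E\Big\|\sum w_t\phi(\xi_t)\Big\|^3\le C\Gamma^3n^{3/2}+Cn\int_0^1\min(\beta^{-1}(u),n)^2Q_F^3(u)\,du,\label{third}
\end{gather}
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
By monotone convergence we may derive the bound \eqref{master} below for finite $\F$. First let $w_t=1$. Append independent variables to reach a length $2^L$ with $n\le2^L<2n$. By Jensen's inequality this does not decrease the moments.

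For each dyadic interval $I\subset\{1,\dots,2^L\}$ we construct a vector $\xi^I$ with the law of $(\xi_t)_{t\in I}$. For singletons take independent variables. Suppose that $I$ has halves $I'<I''$, whose vectors have been constructed and are independent. By Lemma \ref{coupling} and disintegration, we can obtain $\xi^I$ from these two vectors and a fresh uniform variable, with the following properties. It equals $\xi^{I'}$ on $I'$. For each $m$, with probability at least $1-\beta_m$, it agrees with $\xi^{I''}$ from the $m$-th point of $I''$ onwards.

For $2^i\le|I''|$, let $D(I,i)$ be the sum of $\phi(\xi^I_t)-\phi(\xi_t^{I''})$ over the points $t\in I''$ whose rank in $I''$ lies in $[2^i,2^{i+1})$. This vector is centered and vanishes outside an event of probability at most $\beta_{2^i}$. By telescoping, $\sum_t\phi(\xi_t)$ has the law of
\[
\sum_t\phi(\xi_t^{\{t\}})+\sum_{d=0}^{L-1}\ \sum_{i=0}^d\ \sum_{|I|=2^{L-d+i}}D(I,i).
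\]
For fixed $d$, Lemma \ref{tree} applies, with the intervals of length $2^{L-d+i}$ as the vertices of height $i$. Together with Lemma \ref{poisson}(1), this gives
\begin{equation}\label{master}
\Big(E\Big\|\sum\phi(\xi_t)\Big\|^r\Big)^{1/r}\le4H_r(2^{L+1},n)+\sum_{d<L}\sum_i\alpha_iH_r(t_i2^d,n).
\end{equation}
For $r=1$ we obtain \eqref{first}, using dominated convergence in $(L-d,i)$ for the second part.

For $r=3$ we use the Hoffmann-J{\o}rgensen inequality $[\nu]_3\le C[\nu]_1+C(\int\|z\|^3d\nu)^{1/3}$. It follows from \cite[Theorem 6.20]{lt}, applied to $m$ independent copies of $\Pi(\nu/m)$ with $m\to\infty$. If $|R|\le n$, then
\[
E|R|^3F(Y)^3=\sum_{2^j\le n}2^{2j-1}\mu(b_jF^3)\le\int_0^1\min(\beta^{-1},n)^2Q_F^3\,du .
\]
So \eqref{master} gives \eqref{third}.

For random weights, write $\sum_tw_t\phi(\xi_t)=\sum_{m\in\Z}m\sum_{t:w_t=m}\phi(\xi_t)$. Given the weights, the inner sum runs over a $(\mu,\beta)$-sequence. Its expected length is at most $n\theta_m$, where $\theta_m=P(\Pi(\delta_1)=m)$. So its first moment is at most $C\Gamma(n\theta_m)^{1/2}$, and the asymptotic bound likewise gains the factor $\theta_m^{1/2}$. Its third moment is at most $\theta_m$ times the right side of \eqref{third}. Since $\sum|m|\theta_m^{1/3}<\infty$, Minkowski's inequality and dominated convergence finish the proof.
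\end{proof}

Condition (M) concerns one multiplier at a time. It automatically holds uniformly.

\begin{lemma}\label{uniform}
Under {\rm(M)}, we have $\Gamma<\infty$. Moreover, for each $\epsilon>0$ there is a $\pi$ such that the numbers $a_n$, computed for $\|\cdot\|_\pi$, satisfy $\limsup a_n/\sqrt n\le\epsilon$.
\end{lemma}

\begin{proof}
For a multiplier with functions $b=(b_j)$ and a set $I$ of indices, let
\[
\Gamma(b,I)=\sup_{t>0}t^{-1/2}[t\Law(R\phi(Y);\log_2|R|\in I)]_1 .
\]
Fix $b$ and $\delta>0$. By Lemma \ref{tight}, there are $\pi$ and $t_0$ with $E\|\Pi(t\Law(R\phi(Y)))\|_\pi\le\delta\sqrt t$ for $t\ge t_0$. Treating $t\ge t_0$ and $t<t_0$ separately and using monotonicity, we get
\[
\Gamma(b,(J,\infty))\le\delta+\sum_{f\in\pi\F}\big(ER^2f(Y)^2\ind_{|R|>2^J}\big)^{1/2}+\sqrt{t_0}\,E|R|F(Y)\ind_{|R|>2^J}.
\]
Hence $\Gamma(b,(J,\infty))\to0$ as $J\to\infty$.

This convergence is uniform in $b$. Otherwise there are $\delta>0$, integers $J_1<J_2<\dots$ and multipliers $b^{(i)}$ with $\Gamma(b^{(i)},(J_i,J_{i+1}])>\delta$. Finite ranges suffice here because $E|R|F(Y)<\infty$. The functions $b_j=b_j^{(i)}$ for $J_i<j\le J_{i+1}$ define a single multiplier with $\Gamma(b,(J_i,\infty))>\delta$ for all $i$, a contradiction.

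Given $\delta>0$, choose $J$ with $\sup_b\Gamma(b,(J,\infty))\le\delta$. For every multiplier and every $\pi$,
\[
E\|\Pi(t\Law(R\phi(Y)))\|_\pi\le2^{J+1}E\|\Pi(t\Law(\phi(Y)))\|_\pi+2\delta\sqrt t ,
\]
and the same holds for $\|\cdot\|$. By (M), $\phi(Y)$ satisfies the criterion of Lemma \ref{tight}(2). Both assertions follow, the second by \eqref{first}.
\end{proof}

\begin{lemma}\label{variance}
For every stationary $(\mu,\beta)$-sequence there is a function $\kappa\ge0$ such that
\[
\Var\Big(\sum_tg_t(X_t)\Big)\le\sum_t\mu(\kappa g_t^2)\qquad\text{and}\qquad\mu(\kappa g^2)\le4\|g\|_\beta^2 .
\]
\end{lemma}

\begin{proof}
We follow Viennet \cite{vi}. Let $\lambda_m$ be the variation measure of $\Law(X_0,X_m)-\mu\otimes\mu$. Then $2|\Cov(g(X_0),g'(X_m))|\le\int(g(x)^2+g'(y)^2)\,d\lambda_m$. The marginals of $\lambda_m$ have mass at most $2\beta_m$ and $\mu$-densities $\kappa_m,\kappa_m'\le2$. Take $\kappa=1+\sum_{m\ge1}(\kappa_m+\kappa_m')$.
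\end{proof}

\begin{lemma}\label{fuk}
Let $Z_a$ be finitely many independent centered variables in a separable Banach space. Let $\sigma^2$ be the supremum of $\sum_aE\psi(Z_a)^2$ over the dual unit ball. With an absolute constant $C$, for all $x>0$,
\[
P\Big(\Big\|\sum Z_a\Big\|\ge2E\Big\|\sum Z_a\Big\|+x\Big)\le e^{-x^2/(3\sigma^2)}+Cx^{-3}\sum E\|Z_a\|^3 .
\]
\end{lemma}

This is a case of the Fuk--Nagaev inequality of Einmahl and Li \cite{el}. The last lemma realizes each multiplier by a stationary sequence. It is related to the renewal examples of Davydov \cite{da} and of \cite{dmr1}, but it has to respect an arbitrary marginal law and an arbitrary rate.

\begin{lemma}\label{extremal}
For every multiplier $(Y,R)$ there are independent identically distributed pairs $(Y_s,T_s)_{s\in\Z}$ in $\X\times\{1,2,4,\dots\}$, with $ET_1\le1+1/48$ and $ET_1^2<\infty$, such that:
\begin{enumerate}
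\item $\Law((Y,|R|);R\ne0)\le C\sum_{u\ge0}2^{7u/4}\Law(Y_1,2^{-u}T_1)$.
\item Put $X_t=Y_s$, where $s$ is the smallest integer with $s\le t<s+T_s$. Then $(X_t)$ is a stationary $(\mu,\beta)$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$, let $J(j)$ be the first maximizer of $2^{i/2}\beta_{2^i}$ over $i\ge j$. It exists because this sequence tends to zero. For $J$ in the range $\mathcal J$ of this map and for $j\ge1$, put
\[
\tilde b_J=\max_{j:J(j)=J}2^{-3(J-j)/4}b_j,\qquad\bar b_j=\sup_{J\in\mathcal J,\,J\ge j}\tilde b_J,\qquad c_j=\frac{\bar b_j-\bar b_{j+1}}{48}.
\]
If $J(j)=J$, then $\beta_{2^j}\le2^{(J-j)/2}\beta_{2^J}$. Hence $\mu(\tilde b_J)\le7\beta_{2^J}$. For $J\in\mathcal J$ and $i\ge J$ we have $\beta_{2^i}\le2^{-(i-J)/2}\beta_{2^J}$. Hence $\mu(\bar b_j)\le24\beta_{2^j}$. It follows that, $\mu$-almost everywhere and for $j\ge1$,
\begin{equation}\label{cj}
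\sum_{i\ge1}c_i\le\frac1{48},\qquad\sum_{i\ge j}\mu(c_i)\le\frac{\beta_{2^j}}2,\qquad b_j\le48\sum_{u\ge0}2^{3u/4}c_{j+u}.
\end{equation}

Let $P(T_1=2^j)=2^{-j}\mu(c_j)$ for $j\ge1$, and let $T_1=1$ otherwise. The moment bounds follow from \eqref{cj}. Put $\omega_m=\prod_{i>m}P(T_1\le i)$. Then $\omega_0\ge47/48$ and, by telescoping, $\sum_{m\ge0}\omega_mP(T_1>m)=1$. So the function
\[
c_0=\omega_0^{-1}\Big(1-\sum_{j\ge1}2^{-j}c_j\sum_{0\le m<2^j}\omega_m\Big)\ge\frac{47}{48}
\]
has integral $P(T_1=1)$. Define $P(Y_1\in dy,T_1=2^j)=2^{-j}c_j(y)\mu(dy)$ for all $j\ge0$. The last inequality of \eqref{cj} now also holds for $j=0$, and it gives part 1.

The law of $X_0$ is $\sum_m\omega_m\Law(Y_1;T_1>m)$, which equals $\mu$ by the choice of $c_0$. Replace $(Y_s,T_s)_{s\le0}$ by an independent copy. The resulting copy of $(X_t)$ is independent of $(X_t)_{t\le0}$. It agrees with $(X_t)$ for all $t\ge m$ unless, in one of the two configurations, some interval $[s,s+T_s)$ with $s\le0$ contains $m$. This has probability at most $2E(T_1-m)^+\le2\sum_{2^j>m}\mu(c_j)\le\beta_m$.
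\end{proof}

For this sequence, call $t$ a \emph{renewal time} if no interval $[s,s+T_s)$ with $s<t$ contains $t$. This event depends only on the pairs with $s<t$ and has probability $\omega_0\ge47/48$. On it, $(X_s)_{s\ge t}$ and the later renewal times are fixed functions of the pairs with $s\ge t$. So the sequence starts afresh at each renewal time. Given that $t$ is a renewal time, and given the pairs with $s\le t$, the point $t+T_t$ is a renewal time with probability at least $\omega_0$. The cycle starting at $t$ then consists of $T_t$ copies of $Y_t$.

\section{\label{sec3}Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{theo1}]
Assume (M). By \eqref{norm}, every $g$ in the linear span of $\F$ has $\|g\|_\beta<\infty$. For such $g$, the theorem of Doukhan, Massart and Rio \cite{dmr1} states that
\begin{equation}\label{real}
G_n(g)\Rightarrow N(0,\sigma^2(g)),\qquad EG_n(g)^2\to\sigma^2(g)=\sum_{t\in\Z}\Cov(g(X_0),g(X_t)).
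\end{equation}
Lemmas \ref{uniform} and \ref{tight}(1) now give the central limit theorem.

For the converse we assume only that $(G_n)$ is asymptotically tight for every stationary $(\mu,\beta)$-sequence. Fix a multiplier and take the sequence of Lemma \ref{extremal}. Let $P^\circ\le P/\omega_0$ be the conditional probability given that $1$ is a renewal time. Under $P^\circ$, the sums $Z_1,Z_2,\dots$ of $\phi(X_t)$ over successive cycles are independent and identically distributed. By Kac's formula they are centered, and the mean cycle length is $1/\omega_0$.

Let $\tau_m$ be the total length of the first $m$ cycles. Then $2m-\tau_m\in[m/2,m]$ with probability tending to one. On this event
\[
Z_1+\dots+Z_m=S_{2m}-S'_{2m-\tau_m},
\]
where $(S'_n)$ is a $P^\circ$-copy of $(S_n)$, independent of these cycles. By Lemma \ref{tight}(1), $m^{-1/2}(Z_1+\dots+Z_m)$ is asymptotically tight. Independent identically distributed real variables whose sums are $O_P(\sqrt m)$ have finite variance \cite[Section 10.1]{lt}. So $Z_1$ satisfies the central limit theorem.

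By the remarks after Lemma \ref{extremal}, $\Law(Z_1)\ge\omega_0\Law(T_1\phi(Y_1))$. Part 1 of that lemma now shows that $Rf(Y)$ is square integrable for all $f$, and that
\[
E\|\Pi(t\Law(R\phi(Y)))\|_\pi\le\sum_{u\ge0}2^{-u}E\|\Pi(C2^{7u/4}t\Law(Z_1))\|_\pi .
\]
Since $\sum_u2^{-u}2^{7u/8}<\infty$, Lemma \ref{tight}(2) gives (M).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
\emph{Sufficiency.} Fix $\epsilon>0$ and take $\pi$ from Lemma \ref{uniform}. The limit $G$ of $G_n$ satisfies $E\|G\|_\pi\le\epsilon$. Therefore
\begin{equation}\label{split}
d_n\le E^\star\|G_n^\star\|_\pi+\epsilon+d_n^\pi,
\end{equation}
where $d_n^\pi$ is the analogue of $d_n$ for the finite class $\pi\F$.

Let $\eta_1,\eta_2,\dots$ be independent copies of $\Pi(\delta_1)$, independent of the data. Put $w_t=\eta_{\lceil t/p\rceil}$, and write $E_w$ for integration over these weights. Lemma \ref{poisson}(1) in its symmetrized form, applied given the data, yields
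\begin{equation}\label{weights}
E^\star\|G_n^\star\|_\pi\le\frac2{\sqrt{kp}}E^\star\Big\|\sum_{i\le k}\varepsilon_iV_i^\star\Big\|_\pi\le\frac8{\sqrt{kp}}E_w\Big\|\sum_{t\le kp}w_t\phi(X_t)\Big\|_\pi .
\end{equation}
Hence $\limsup EE^\star\|G_n^\star\|_\pi\le8\epsilon$.

Next, for $g$ in the span of $\F$, we claim that in probability
\begin{equation}\label{lindeberg}
\frac1{kp}\sum_{i\le k}V_i(g)^2\to\sigma^2(g),\qquad\max_{i\le k}\frac{|V_i(g)|}{\sqrt{kp}}\to0,\qquad\frac{\bar V(g)}{\sqrt p}\to0 .
\end{equation}
By \eqref{real}, the variables $V_1(g)^2/p$ are uniformly integrable. With a union bound, this gives the second statement. It also reduces the first to a law of large numbers for the variables $\min(V_i(g)^2/p,K)$ with $K$ fixed. That law holds because their covariances for nonadjacent blocks are at most $K^2\beta_p$ in absolute value. Finally, $E\bar V(g)^2/p\le C/k$.

By \eqref{lindeberg} and Lindeberg's theorem, the conditional law of $G_n^\star(g)$ tends to $N(0,\sigma^2(g))$ in probability. Pass to almost surely convergent subsequences and apply the Cram\'er--Wold device with rational coefficients. This gives $d_n^\pi\to0$ in probability. Now \eqref{split} proves the assertion.

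\emph{Necessity.} By the proof of Theorem \ref{theo1}, it suffices to show that $(G_n)$ is asymptotically tight for every stationary $(\mu,\beta)$-sequence. As $m\beta_m\to0$, there is a regular block length with $p=o(\sqrt n)$ and $k\beta_p\to0$. We use only this block length. Let $|\cdot|$ denote one of the seminorms $|z(f)|$ or $\|z\|_\pi$. Since the bootstrap limit is tight, it is enough to prove, for $x>0$ and small $\delta>0$, that
\begin{equation}\label{back}
\limsup P(|G_n^\star|>x)<\delta\quad\Longrightarrow\quad\limsup P(|G_n|>Cx)\le C\delta ,
\end{equation}
with an absolute constant $C$.

Write $\sqrt{kp}\,G_n^\star=\sum_i(W_i-1)V_i$ with multinomial counts $W_i$. Let $I$ be the set of $i\le k/4$ with $\{W_{4i-2},W_{4i}\}=\{0,1\}$. Then $\#I/k\to e^{-2}/2>1/16$ in probability. Interchanging the two counts for all $i\in I$ preserves the law of $W$, and it changes the bootstrap sum by $\sum_{i\in I}\pm(V_{4i-2}-V_{4i})$.

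By Lemma \ref{coupling}, we may take the even blocks to be independent, at the cost of a probability $k\beta_p\to0$. The differences are then independent, symmetric and identically distributed. By L\'evy's inequality, a sum of at most $k/16$ of them exceeds $2x\sqrt n$ in seminorm with probability at most $4\delta+o(1)$.

Let $(S_n')$ be an independent copy of $(S_n)$. After coupling even and odd blocks separately, $S_{kp}-S'_{kp}$ splits into at most $18$ such sums. Also $E\|S_n-S_{kp}\|\le p\mu(F)=o(\sqrt n)$. So for large $n$ we have $P(|S_n-S_n'|>Cx\sqrt n)\le C\delta$. By Fubini's theorem there are nonrandom $z_n$ with
\[
P(|S_n-z_n|>Cx\sqrt n)\le C\delta<1/3 .
\]
Applying this to $S_{2n}$ and to its two halves gives $|z_{2n}-2z_n|\le Cx\sqrt n$. By the ergodic theorem, $z_n/n\to0$ in each coordinate entering the seminorm. Telescoping $z_{2^jn}/2^j$ over $j\ge0$ yields $|z_n|\le Cx\sqrt n$, and \eqref{back} follows.
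\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Throughout, $N=2^l$ and $p=p_N$, and series run over all sufficiently large $l$.

\emph{Sufficiency, step 1: truncation and coupling.} We choose the levels as in Rio \cite{rio1}. Put $Q=\max(Q_F,1)$ and $\rho=\beta^{-1}Q$. These functions are nonincreasing and right continuous, and $\int_0^1\rho Q\,du<\infty$. Define
\[
u_l=\inf\{u:\rho(u)\le\sqrt N\},\qquad M=Q(u_l),\qquad q=\lfloor\sqrt N/M\rfloor .
\]
Then $\beta^{-1}(u_l)\le q\le\sqrt N$, so $\beta_q\le u_l$. We claim that
\begin{equation}\label{series}
\sum_l\Big(\sqrt N\mu(F\ind_{F>M})+\frac Nq\beta_q+\frac1{\sqrt N}\int_0^1\min(\beta^{-1},q)^2\min(Q,M)^3du\Big)<\infty .
\end{equation}
Each of the first two terms is at most $2\sqrt N\int Q\ind_{\rho>\sqrt N}\,du$. The third is at most $N^{-1/2}\int Q\min(\rho^2,N)\,du$. Summing the geometric series in $l$ gives at most $C\int\rho Q\,du$.

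Let $\phi_l=\phi\ind_{F\le M}-\mu(\phi\ind_{F\le M})$. By \eqref{series},
\begin{equation}\label{trunc}
N^{-1/2}\sum_{t\le N}\|\phi(X_t)-\phi_l(X_t)\|\to0\qquad\text{almost surely and in }L^1 .
\end{equation}
The quantile function of $\|\phi_l\|$ is at most $C\min(Q,M)$. By monotonicity of $[\nu]_1$, the constant $\Gamma$ of the truncated class is at most $\Gamma+\mu(F)\sqrt\Lambda$.

Fix an integer $K\ge2$. Cut $\{1,\dots,N\}$ into consecutive intervals whose lengths alternate between $(K-1)q$ and $q$, the last possibly shorter. Call them the long and the short pieces. The short pieces cover at most $N/K$ points. By Lemma \ref{coupling}, \eqref{series} and the Borel--Cantelli lemma, the data on the pieces of either family agree with independent copies for all large $l$, almost surely. When working with one family, we therefore take its pieces to be independent.

For a piece $a$, let $Z_a=\sum_{t\in a}w_t\phi_l(X_t)$, regarded as a function of the weights. By \eqref{third}, \eqref{series} and $q\le\sqrt N$,
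\begin{equation}\label{cubes}
\sum_lN^{-3/2}\sum_aE\big(E_w\|Z_a\|^2\big)^{3/2}<\infty .
\end{equation}

\emph{Step 2: the infinite-dimensional remainder.} Take $\epsilon$ and $\pi$ as in Lemma \ref{uniform}, and $K=2$. For one family of pieces, put $\Delta=E_w\|\sum_aZ_a\|_\pi$. The independent pieces together form a $(\mu,\beta)$-sequence. Hence $E\Delta\le(\epsilon+o(1))\sqrt N$, by Lemma \ref{uniform} and \eqref{trunc}.

We apply Lemma \ref{fuk} in the space of integrable functions of the weights. To have a separable space, restrict the supremum to finitely many $f$ and pass to the monotone limit afterwards. An element of the dual unit ball maps $Z_a$ to $\sum_{t\in a}\psi_t(X_t)$, where
\[
\psi_t(x)=E_w[w_t\psi(w,x)],\qquad|\psi(w,x)|\le\|\phi_l(x)\|_\pi\le2(F(x)+\mu(F)).
\]
The $\eta_i$ are orthonormal and each is used at most $p$ times. So Bessel's inequality gives $\sum_t\psi_t(x)^2\le4p(F(x)+\mu(F))^2$. By Lemma \ref{variance}, the variance parameter in Lemma \ref{fuk} is at most $Cp$.

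The series $\sum_l\exp(-\epsilon^2N/(Cp))$ converges. With \eqref{cubes} and the Borel--Cantelli lemma, we get $\limsup\Delta/\sqrt N\le3\epsilon$ almost surely. For $N/2<n\le N$, Jensen's inequality allows us to extend the last sum in \eqref{weights} to all $t\le N$. Adding the two families and using \eqref{trunc}, we obtain, with an absolute constant $C$,
\begin{equation}\label{astight}
\limsup_nE^\star\|G_n^\star\|_\pi\le C\epsilon\qquad\text{almost surely.}
\end{equation}

\emph{Step 3: finite-dimensional distributions.} We show that \eqref{lindeberg} holds almost surely. Fix $g$ and $\theta\in(0,1]$. Consider the Euclidean vector $\mathbf V=(V_i(g))_{i\le\theta N/p}$. By \eqref{trunc}, it equals $\mathbf V_{\rm long}+\mathbf V_{\rm short}+o(\sqrt N)$ almost surely, where the two vectors collect the truncated contributions of the two families.

Each of the two is a sum $\sum_az_a$ of independent centered vectors with $|z_a|^2\le CE_w\|Z_a\|^2$. By Lemma \ref{variance}, its covariance matrix $\Sigma$ has operator norm at most $Cp$. The trace is at most $CN$ for the long pieces and $CN/K$ for the short ones, with $C$ independent of $K$. A direct calculation, the von Bahr--Esseen inequality and Rosenthal's inequality give, respectively,
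\begin{align*}
E\Big(\sum_{a\ne a'}\langle z_a,z_{a'}\rangle\Big)^2&\le2\operatorname{tr}\Sigma^2\le CpN,\\
E\Big|\sum_a(|z_a|^2-E|z_a|^2)\Big|^{3/2}&\le C\sum_aE|z_a|^3,\\
\sum_iE\Big|\sum_az_{a,i}\Big|^3&\le CN\sqrt p+C\sum_aE|z_a|^3 .
\end{align*}
We use \eqref{cubes}, $p=O(N^{1-c})$ and the Borel--Cantelli lemma. The last bound, with $\theta=1$, gives $\max_{i\le N/p}|V_i(g)|=o(\sqrt N)$ almost surely. The first two give $|\sum_az_a|^2-\operatorname{tr}\Sigma=o(N)$ almost surely. Hence there are nonrandom $x_l$ with
\[
\limsup_l\big|N^{-1/2}|\mathbf V|-x_l\big|\le C/\sqrt K\qquad\text{almost surely.}
\]
By the proof of \eqref{lindeberg}, $|\mathbf V|^2/N\to\theta\sigma^2(g)$ in probability. So $\limsup_l|x_l-\sqrt\theta\,\sigma(g)|\le C/\sqrt K$. Letting $K\to\infty$ shows that $|\mathbf V|^2/N\to\theta\sigma^2(g)$ almost surely. This holds simultaneously for rational $\theta$, and by monotonicity uniformly in $\theta$.

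This proves the first two statements of \eqref{lindeberg}. The bound $ES_n(g)^2\le Cn$ implies $S_n(g)=o(\sqrt n\log^2n)$ almost surely, by the Rademacher--Menchoff inequality (see \cite[Section 2]{dsw}). This gives the third. Therefore $d_n^\pi\to0$ almost surely. By \eqref{split} and \eqref{astight}, with $\epsilon\to0$ along a sequence, $d_n\to0$ almost surely.

\emph{Necessity.} The necessity proof for Theorem \ref{theo2} used a regular block length, so (M) holds. Fix a multiplier and take the sequence of Lemma \ref{extremal}. Part 1 of that lemma gives $ER^2F(Y)^2\le CET_1^2F(Y_1)^2$. By \eqref{norm}, it remains to show that the right side is finite.

Let $p=\lfloor N^{2/3}\rfloor$. There is a constant $x$ such that, almost surely, $P^\star(\|G_N^\star\|>x)<1/10$ for all large $l$. Let $(V_i^{\star\star})$ be a second, independent resample. For these $l$, L\'evy's inequality gives
\[
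P^\star\Big(\max_{i\le k}\|V_i^\star-V_i^{\star\star}\|>2x\sqrt N\Big)<\frac25 .
\]
Suppose two block sums were more than $4x\sqrt N$ apart. Then every block sum would be more than $2x\sqrt N$ away from one of them, and this probability would be at least $1-(1-1/k)^k>2/5$. So, almost surely for large $l$, the block sums have diameter at most $4x\sqrt N$.

Consider, for all large $l$, the even-numbered blocks contained in $(N/2,3N/4]$. Since $\sum_l(N/p)\beta_p<\infty$, all but finitely many of them agree with independent copies. Group them in pairs. The second Borel--Cantelli lemma gives $\sum_l(N/p)P(\|S_p-S_p'\|>4x\sqrt N)<\infty$, with $S_p'$ an independent copy of $S_p$. By \eqref{first}, $\max_{m\le p}P(\|S_m\|>x\sqrt N)\to0$. With $y=5x\sqrt N$, we conclude that
\begin{equation}\label{blocks}
\sum_l\frac NpP(\|S_p\|>y)<\infty .
\end{equation}

Put $\delta_l=P(T_1\le p/2,\ T_1F(Y_1)>3y)$. For $1\le t\le p/2$, let $A_t$ be the event that $t$ and $t+T_t$ are renewal times and
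\[
T_t\le p/2,\qquad T_tF(Y_t)>3y,\qquad\|S_{t-1}\|\le y,\qquad\|S_p-S_{t+T_t-1}\|\le y .
\]
Each $A_t$ implies $\|S_p\|>y$. The renewal property gives $\delta_l/2\le P(A_t)\le\delta_l$ for large $l$. The independence of the pairs $(Y_s,T_s)$ gives $P(A_s\cap A_t)\le\delta_l^2$ for $s\ne t$. The Cauchy--Schwarz inequality, applied to $\sum_t\ind_{A_t}$, now yields
\[
P(\|S_p\|>y)\ge C^{-1}\min(1,p\delta_l).
\]
By \eqref{blocks}, $\sum_lN\delta_l<\infty$. Since $ET_1^2<\infty$, we also have $\sum_lNP(T_1>p/2)<\infty$. Thus
\[
\sum_l2^lP\big(T_1F(Y_1)>15x\,2^{l/2}\big)<\infty,
\]
which means that $ET_1^2F(Y_1)^2<\infty$.
\end{proof}

\end{document}
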